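\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bk{{\mathbf k}}
\def\bl{{\mathbf l}}
\def\bq{{\mathbf q}}
\def\ba{{\mathbf a}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bA{{\mathbf A}}
\def\bD{{\mathbf D}}
\def\bK{{\mathbf K}}
\def\bS{{\mathbf S}}
\def\bT{{\mathbf T}}
\def\bW{{\mathbf W}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Image Restoration: A Direct Asymptotic Analysis of the General Wavelet Frame Based Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wavelet frame models and variational models are two standard ways to restore an image. Dong, Shen and Xie linked them by proving that their ``general model'' $\Gamma$-converges, as the resolution grows, to a functional related to total generalized variation. We give a short, self-contained proof of their theorem. Reading arrays as step functions, we show that each array inside the discrete energy converges in norm along every convergent sequence of images. For the regularization terms this takes the fundamental theorem of calculus and one application of Minkowski's inequality. No Fourier analysis and no equicontinuity estimate for the energies is needed. The proof also uses only $s$ derivatives of the image, where the original statement asks for $2s$.
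\end{abstract}

\section{Introduction}

In image restoration one seeks an image $\bu$ from an observation
\begin{equation}
\mathbf f=\bA\bu+\varepsilon,
\end{equation}
in which the linear map $\bA$ describes, for instance, blurring or loss of pixels, and $\varepsilon$ is noise. Since $\bA$ can seldom be inverted stably, the problem has to be regularized. Wavelet frame methods do so by penalizing the high-pass coefficients of $\bu$, most of which are small when the image is piecewise smooth.

Dong, Shen and Xie \cite{DSX} gathered many such methods into the \emph{general model}
\begin{equation}\label{general}
\inf_{\bu,\bv}\Big\{\nu_1\|\bW'\bu-\bv\|_{\ell_p}^p+\nu_2\|\bW''\bv\|_{\ell_q}^q+\frac12\|\bA\bu-\mathbf f\|_{\ell_2}^2\Big\},\qquad 1\le p,q\le2,
\end{equation}
with wavelet frame transforms $\bW',\bW''$ and parameters $\nu_1,\nu_2\ge0$. The analysis, synthesis, balanced and two-layer models arise from it by suitable choices of the transforms and constraints on $(\bu,\bv)$. The main theorem of \cite{DSX} identifies the limit of \eqref{general} as the pixel size tends to zero. For $p=q=1$ and first order filters, the limit is closely related to the total generalized variation model of \cite{BKP}. The purpose of this paper is to simplify the proof of that theorem.

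\subsection{Analyzing Model \eqref{general}}

The asymptotic analysis of wavelet frame models goes back to Cai, Dong, Osher and Shen \cite{CDOS}. They observed that a framelet coefficient is a sample of a derivative, and they derived $\Gamma$-convergence from pointwise convergence and equicontinuity of the energies. The same plan is followed in \cite{DSX}, in the later work \cite{CDZ} on an edge driven model, and for the fidelity term in \cite{DLSX}.

The only earlier proof we know for model \eqref{general} is the one in \cite{DSX}. It takes compactly supported antiderivatives of the framelets from \cite{CDOS}, and builds a second family of antiderivatives for $\bW''$ with the Paley--Wiener--Schwartz theorem. It then obtains pointwise convergence from the approximation lemma \cite[Lemma 4.1]{CDOS}. Equicontinuity of the regularization terms comes from resolution dependent operator bounds, two applications of the uniform boundedness principle, and local Lipschitz estimates for the powers. Both properties of the fidelity term are quoted from \cite{CDOS}. A final argument combines the two properties.

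We study the arrays inside the energy, which depend linearly on the unknowns, and take norms and powers only at the end. Two elementary facts then suffice.
\begin{enumerate}
\item A weighted B-spline filter is a product of shifts, two-point means and difference quotients. Each factor turns local averages of a function into local averages of that function or of a derivative (Lemma \ref{L:filter}). Since the averaging kernel is arbitrary, this handles $\bW'$ and $\bW''$ at once.
\item If $g_n\to g$ in $L_r$, then the local averages of $g_n$ at resolution $n$, read as a step function, converge to $g$ in $L_r$ (Lemma \ref{L:average}). The estimate is no harder for a sequence $g_n$ than for a fixed function, so the equicontinuity step disappears.
\end{enumerate}
Both lemmas are proved in full, and no result of \cite{CDOS,DSX} is used. The uniform boundedness principle enters once, because the hypothesis on the discretization of $\bA$ is only pointwise.

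The ingredients have antecedents. Lemma \ref{L:filter} is a form of the observation of \cite{CDOS} recalled above. Shen and Xu \cite[Section 2.2]{SX} made that observation explicit, by writing B-spline framelets as derivatives of box splines and their coefficients as finite differences. Trading a difference for a derivative by convolving with an interval is a classical device of spline theory \cite{deBoor}; see also \cite{BL}. The proof of Lemma \ref{L:average} is the usual one for approximate identities, and bounds of this kind by a modulus of continuity are well known for quasi-projection and Kantorovich sampling operators \cite{Jia,CCV}. Step functions also appear in the pointwise convergence argument of \cite{DSX}. Our contribution is the shorter route from these ideas to the theorem.

\subsection{Main Results}

Let $\Omega=(0,1)^2$, and let $h=2^{-n}$ be the pixel size at resolution $n$. We keep the notation of \cite{DSX}; in particular $W_s^r(\Omega)$ is the Sobolev space of functions with $s$ derivatives in $L_r(\Omega)$. Vectors carry the Euclidean norm $|\cdot|$. For a scalar or vector valued array $\ba$ we put
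\[
\|\ba\|_{\ell_r(\bK_n)}^r=h^2\sum_{\bk\in\bK_n}|\ba[\bk]|^r .
\]
The set $\bK_n$ of interior pixels, the sampling operators $\bT_n,\bS_n$ and the weighted transforms $\bW_n',\bW_n''$ are described in Section \ref{S:prelim}.

\begin{definition}
Given multi-indices $\alpha^1,\dots,\alpha^J$ with $s:=\max_j|\alpha^j|\ge1$, set
\[
\bD'u=(\partial^{\alpha^j}u)_{1\le j\le J},\qquad \bD''v=(\partial^{\alpha^i}v_j)_{1\le i,j\le J}.
\]
For $1\le p,q\le 2$, $f\in L_2(\Omega)$ and a linear operator $A$ on $L_2(\Omega)$ with discretizations $\bA_n$, the discrete and continuum energies are
\begin{align}
E_n(u,v)&=\nu_1\|\bW_n'\bT_nu-\bS_nv\|_{\ell_p(\bK_n)}^p+\nu_2\|\bW_n''\bS_nv\|_{\ell_q(\bK_n)}^q\notag\\
&\qquad+\tfrac12\|\bA_n\bT_nu-\bT_nf\|_{\ell_2(\bK_n)}^2,\label{En}\\
E(u,v)&=\nu_1\|\bD'u-v\|_{L_p(\Omega)}^p+\nu_2\|\bD''v\|_{L_q(\Omega)}^q+\tfrac12\|Au-f\|_{L_2(\Omega)}^2.\label{E}
\end{align}
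\end{definition}

Under the consistency condition \eqref{consistency} on $\bA_n$, which is the one assumed in \cite{DSX}, we prove the following.

\medskip\noindent\textbf{Theorem \ref{T:main}.}
For every $\bD'$ and $\bD''$ as above, the weighted B-spline transforms of Definition \ref{D:W} give $E_n(u_n,v_n)\to E(u,v)$ whenever $(u_n,v_n)\to(u,v)$ in $W_s^p(\Omega)\times W_s^q(\Omega;\R^J)$. Hence $E_n$ $\Gamma$-converges to $E$ in this space, and also in $W_{2s}^p(\Omega)\times W_s^q(\Omega;\R^J)$.

\medskip\noindent\textbf{Corollary \ref{C:cluster}.}
In either space, cluster points of $\epsilon$-optimal solutions of $E_n$ are $\epsilon$-optimal for $E$.

\medskip
These statements contain Theorem 3.1 and Corollary 3.1 of \cite{DSX}.

\subsection{Organization of the Paper}

Section \ref{S:prelim} describes the filters, the sampling operators and the assumptions. Section \ref{S:analysis} states the two lemmas and deduces the theorem and its corollary. The lemmas are proved in Sections \ref{S:filter} and \ref{S:average}.

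\section{Preliminaries}\label{S:prelim}

\subsection{Wavelet Frames}

As in \cite{DSX}, we work with the tensor product B-spline tight frames of Ron and Shen \cite{RS}. Only the formulas for their filters are needed. Fix any order $m$ such that all $\alpha^j$ lie in $\{0,\dots,m\}^2$; for example, $m=s$ will do. Put
\[
\mu=\lfloor m/2\rfloor,\qquad Q=[-\mu,m-\mu]^2,
\]
so that $[0,1]^2\subset Q\subset 2Q\subset 3Q$. The refinable function $\phi$ is the tensor product B-spline of order $m$ supported in $Q$. It is bounded and nonnegative, and has integral $1$.

The filters $\bq_\alpha$ are indexed by $\alpha=(\alpha_1,\alpha_2)\in\{0,\dots,m\}^2$ and supported in $Q\cap\Z^2$. They are given by
\begin{equation}\label{symbol}
\sum_{\bl\in\Z^2}\bq_\alpha[\bl]\,z_1^{l_1}z_2^{l_2}
=\gamma_\alpha\prod_{d=1}^2z_d^{-\mu}\,(z_d-1)^{\alpha_d}\Big(\frac{z_d+1}2\Big)^{m-\alpha_d},
\end{equation}
where $\gamma_\alpha=\pm2^{-|\alpha|}\binom m{\alpha_1}^{1/2}\binom m{\alpha_2}^{1/2}$. Here $\gamma_0=1$, and the other signs are a matter of convention. The framelets are $\psi_\alpha=4\sum_\bl\bq_\alpha[\bl]\phi(2\cdot-\bl)$ for $\alpha\ne0$.

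\subsection{Notation, Assumptions and Simple Facts}

Functions given only on $\Omega$ are extended by zero.

\begin{definition}\label{D:sampling}
A \emph{kernel} is a bounded, compactly supported Borel function $\rho$ on $\R^2$ with $\int\rho=1$. The associated local averages of a function $g$ are
\[
(\bT_n^\rho g)[\bk]=\int_{\R^2}g\big(h(\bk+y)\big)\rho(y)\,dy,\qquad\bk\in\Z^2 .
\]
Fix kernels $\sigma_1,\dots,\sigma_J$ supported in $2Q$, and set
\[
\bT_nu=\bT_n^\phi u,\qquad \bS_nv=(\bT_n^{\sigma_j}v_j)_{1\le j\le J}.
\]
\end{definition}

\begin{definition}\label{D:W}
The weighted band $\alpha$ of an array $\ba$ is
\[
(\bW_{n,\alpha}\ba)[\bk]=\gamma_\alpha^{-1}h^{-|\alpha|}\sum_\bl\bq_\alpha[\bl]\,\ba[\bk+\bl].
\]
The weighted transforms are $\bW_n'\bu=(\bW_{n,\alpha^j}\bu)_j$ and $\bW_n''\bv=(\bW_{n,\alpha^i}\bv_j)_{i,j}$.
\end{definition}

The operator $\bS_n$ of \cite{DSX} corresponds to one particular choice of the $\sigma_j$, and the weights used there are equal to ours. Both points are checked in Remark \ref{R:same}.

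Let $e_1,e_2$ be the coordinate vectors and $(\tau_d\ba)[\bk]=\ba[\bk+e_d]$. Then \eqref{symbol} says that
\begin{equation}\label{factor}
\bW_{n,\alpha}=\prod_{d=1}^2\tau_d^{-\mu}\Big(\frac{\tau_d-1}h\Big)^{\alpha_d}\Big(\frac{\tau_d+1}2\Big)^{m-\alpha_d}.
\end{equation}

Of the index sets $\bK_n\subset\Z^2$ we assume that
\begin{equation}\label{interior}
h(\bk+3Q)\subset\overline\Omega\quad\text{for all }\bk\in\bK_n,\qquad\text{and}\qquad h^2|\bK_n|\to1 .
\end{equation}
The first condition says that no filtered sample reaches outside the image. The sets of \cite[Definition 2.1]{DSX} are obtained by discarding a boundary strip of width $O(h)$ for just this purpose, so they satisfy \eqref{interior}.

Each $\bA_n$ is a finite matrix acting on the samples, with values in the arrays on $\bK_n$. As in \cite{CDOS,DSX}, we assume that
\begin{equation}\label{consistency}
\|\bT_nAw-\bA_n\bT_nw\|_{\ell_2(\bK_n)}\to0\qquad\text{for every }w\in L_2(\Omega).
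\end{equation}

When an array $\ba$ is regarded as a function on $\Omega$, we mean the step function that equals $\ba[\bk]$ on the pixel $I_\bk=h(\bk+(0,1)^2)$ for $\bk\in\bK_n$, and vanishes off $\Omega_n=\bigcup_{\bk\in\bK_n}I_\bk$. Filters are always applied before this identification is made. By \eqref{interior} we have $\Omega_n\subset\Omega$ and
\begin{equation}\label{isometry}
\|\ba\|_{\ell_r(\bK_n)}=\|\ba\|_{L_r(\Omega)},\qquad |\Omega\setminus\Omega_n|\to0 .
\end{equation}

We use four textbook facts; see \cite{AF,Brezis}.
\begin{enumerate}
\item[(F1)] For every integer $k\ge0$, the restrictions of functions in $C^\infty(\R^2)$ are dense in $W_k^1(\Omega)$.
\item[(F2)] If $g\in L_r(\R^2)$ with $1\le r<\infty$, then $\|g(\cdot+y)-g\|_{L_r(\R^2)}\to0$ as $y\to0$.
\item[(F3)] $W_1^1(\Omega)$ embeds continuously in $L_2(\Omega)$.
\item[(F4)] A pointwise convergent sequence of bounded linear operators on a Banach space is bounded in norm.
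\end{enumerate}

\section{Asymptotic Analysis of Model \eqref{En}}\label{S:analysis}

\begin{definition}
Functionals $E_n$ on a Banach space $X$ \emph{$\Gamma$-converge} to $E$ if, for each $w\in X$, every sequence $w_n\to w$ satisfies $\liminf E_n(w_n)\ge E(w)$, and some sequence $w_n\to w$ satisfies $\limsup E_n(w_n)\le E(w)$.
\end{definition}

The first lemma says that filtered averages are averages of derivatives. The second says that averages converge. Their proofs are given at the end of the section.

\begin{lemma}\label{L:filter}
Let $\rho$ be a kernel supported in $2Q$, and let $\alpha\in\{0,\dots,m\}^2$. There is a kernel $\rho_\alpha$, independent of $n$ and supported in $\supp\rho+Q$, such that for all $g\in W^1_{|\alpha|}(\Omega)$,
\begin{equation}\label{commute}
(\bW_{n,\alpha}\bT_n^\rho g)[\bk]=(\bT_n^{\rho_\alpha}\partial^\alpha g)[\bk],\qquad\bk\in\bK_n .
\end{equation}
\end{lemma}

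\begin{lemma}\label{L:average}
Let $\rho$ be a kernel and $1\le r<\infty$. If $g_n\to g$ in $L_r(\Omega)$, then $\bT_n^\rho g_n\to g$ in $L_r(\Omega)$.
\end{lemma}

\begin{theorem}\label{T:main}
Let $E_n$ and $E$ be as in \eqref{En} and \eqref{E}, and assume \eqref{interior} and \eqref{consistency}. Let $X$ be either of the spaces
\[
W_s^p(\Omega)\times W_s^q(\Omega;\R^J),\qquad W_{2s}^p(\Omega)\times W_s^q(\Omega;\R^J).
\]
If $(u_n,v_n)\to(u,v)$ in $X$, then $E_n(u_n,v_n)\to E(u,v)$. In particular, $E_n$ $\Gamma$-converges to $E$ in $X$.
\end{theorem}

\begin{proof}
In both cases $\bD'u_n\to\bD'u$ in $L_p$ and $\bD''v_n\to\bD''v$ in $L_q$. Since $s\ge1$, (F3) gives $u_n\to u$ and $v_n\to v$ in $L_2$. As $p\le2$, also $v_n\to v$ in $L_p$.

By Lemma \ref{L:filter} with $\rho=\phi$ and $\rho=\sigma_j$, the components of $\bW_n'\bT_nu_n$ and $\bW_n''\bS_nv_n$ are local averages, with fixed kernels, of the components of $\bD'u_n$ and $\bD''v_n$. Lemma \ref{L:average}, applied to each component, therefore yields
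\begin{equation}\label{limits}
\begin{aligned}
\bW_n'\bT_nu_n&\to\bD'u\ \text{ in }L_p,&\qquad \bS_nv_n&\to v\ \text{ in }L_p,\\
\bW_n''\bS_nv_n&\to\bD''v\ \text{ in }L_q,&\qquad \bT_nf&\to f\ \text{ in }L_2 .
\end{aligned}
\end{equation}

Each $\bA_n\bT_n$ is a bounded operator on $L_2(\Omega)$, being a matrix applied to finitely many bounded functionals. For every $w\in L_2(\Omega)$ we have $\bT_nAw\to Aw$ by Lemma \ref{L:average}, and so $\bA_n\bT_nw\to Aw$ by \eqref{consistency}. By (F4), $M=\sup_n\|\bA_n\bT_n\|$ is finite, whence
\begin{equation}\label{fidelity}
\|\bA_n\bT_nu_n-Au\|_{L_2}\le M\|u_n-u\|_{L_2}+\|\bA_n\bT_nu-Au\|_{L_2}\to0 .
\end{equation}

By \eqref{limits} and \eqref{fidelity}, the three arrays in $E_n(u_n,v_n)$ converge, in $L_p$, $L_q$ and $L_2$ respectively, to the three functions in $E(u,v)$. Their norms then converge too, and \eqref{isometry} gives $E_n(u_n,v_n)\to E(u,v)$. This proves the first condition for $\Gamma$-convergence, and constant sequences give the second.
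\end{proof}

For $\epsilon\ge0$, a point of $X$ is called \emph{$\epsilon$-optimal} for a functional if the value there exceeds the infimum over $X$ by at most $\epsilon$. Minimizers are the case $\epsilon=0$.

\begin{corollary}\label{C:cluster}
If $w_n\in X$ is $\epsilon$-optimal for $E_n$ for every $n$, then each cluster point $w^\star$ of $(w_n)$ in $X$ is $\epsilon$-optimal for $E$.
\end{corollary}

\begin{proof}
Let $w_{n_l}\to w^\star$. Theorem \ref{T:main} applies to this subsequence, since the missing terms can be filled in with $w^\star$. For every $w\in X$,
\[
E(w^\star)=\lim_lE_{n_l}(w_{n_l})\le\lim_lE_{n_l}(w)+\epsilon=E(w)+\epsilon.\qedhere
\]
\end{proof}

\begin{remark}
The limits \eqref{limits} hold in norm, so they pass to linear combinations. The theorem thus extends to $\bD'$ and $\bD''$ whose components are arbitrary operators $\sum_{|\alpha|\le s}a_\alpha\partial^\alpha$ with constant coefficients: take $m\ge s$ and use $\sum a_\alpha\bW_{n,\alpha}$. For coefficients $a_\alpha\in L_\infty(\Omega)$, use the weights $\bT_na_\alpha$. These are uniformly bounded and, by Lemma \ref{L:average}, converge to $a_\alpha$ in measure, so \eqref{limits} persists by dominated convergence.
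\end{remark}

\subsection{Proof of Lemma \ref{L:filter}}\label{S:filter}

First let $g\in C^\infty(\R^2)$. For any kernel $\kappa$, the three kinds of factor in \eqref{factor} act as follows on all of $\Z^2$:
\begin{align*}
\tau_d^{-1}\,\bT_n^\kappa g&=\bT_n^{\kappa_1}g,&\kappa_1&=\kappa(\cdot+e_d),\\
\frac{\tau_d+1}2\,\bT_n^\kappa g&=\bT_n^{\kappa_2}g,&\kappa_2&=\tfrac12\big(\kappa+\kappa(\cdot-e_d)\big),\\
\frac{\tau_d-1}h\,\bT_n^\kappa g&=\bT_n^{\kappa_3}\partial_dg,&\kappa_3&=\int_0^1\kappa(\cdot-te_d)\,dt .
\end{align*}
The first two lines are changes of variable. So is the third, once we insert
\[
\frac{g(x+he_d)-g(x)}h=\int_0^1\partial_dg(x+the_d)\,dt .
\]
Each $\kappa_i$ is an average of translates of $\kappa$, hence a kernel, and it does not depend on $n$.

Starting from $\rho$ and applying the factors one at a time, we obtain a kernel $\rho_\alpha$ for which \eqref{commute} holds for all smooth $g$ and all $\bk\in\Z^2$. In each direction $d$, the support is shifted $\mu$ times by $-e_d$ and enlarged $m$ times by at most the segment $[0,1]e_d$. Thus $\supp\rho_\alpha\subset\supp\rho+Q\subset3Q$.

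Now fix $\bk\in\bK_n$. Both sides of \eqref{commute} are integrals of $g$ or $\partial^\alpha g$ against bounded functions supported in $h(\bk+3Q)\subset\overline\Omega$. They are therefore continuous on $W^1_{|\alpha|}(\Omega)$, and (F1) completes the proof.\hfill$\square$

\begin{remark}\label{R:same}
We check that our setting includes that of \cite[Section 2.2]{DSX}; this comparison plays no part in the proof. There the sampling and the weights are expressed through compactly supported functions $\varphi_j$ and $\varphi_{ij}$. The kernels of $\bS_n$ are $\sigma_j=\varphi_j(\cdot/2)/(4\int\varphi_j)$. After rescaling, the defining equations and the associated weights all take the form
\[
\partial^\alpha\varphi=t^2\sum_\bl\bq_\alpha[\bl]\,\rho(t\cdot-\bl),\qquad
\lambda=\frac{(-2^n/t)^{|\alpha|}}{\int\varphi},
\]
with $(t,\rho,\alpha)=(2,\phi,\alpha^j)$ for $\varphi_j,\lambda_j'$, and $(t,\rho,\alpha)=(4,\sigma_j,\alpha^i)$ for $\varphi_{ij},\lambda_{ij}''$.

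Identity \eqref{commute} for smooth $g$, with $n=0$ and $\bk=0$, says that
\[
\sum_\bl\bq_\alpha[\bl]\,\rho(\cdot-\bl)=(-1)^{|\alpha|}\gamma_\alpha\,\partial^\alpha\rho_\alpha
\]
as distributions. Since $\partial^\alpha$ is injective on compactly supported distributions, $\varphi=\gamma_\alpha(-t)^{-|\alpha|}\,t^2\rho_\alpha(t\,\cdot)$. Hence $\int\varphi=\gamma_\alpha(-t)^{-|\alpha|}$ and $\lambda=\gamma_\alpha^{-1}h^{-|\alpha|}$, which is the weight in Definition \ref{D:W}. Moreover $\sigma_j=\phi_{\alpha^j}$ is a kernel supported in $2Q$, as Definition \ref{D:sampling} requires.
\end{remark}

\subsection{Proof of Lemma \ref{L:average}}\label{S:average}

Let $R$ be a square containing $\{y-\theta:y\in\supp\rho,\ \theta\in[0,1]^2\}$. Write $x\in\Omega_n$ as $x=h(\bk+\theta)$ with $\bk\in\bK_n$ and $\theta\in(0,1)^2$. Since $\int\rho=1$, the substitution $y=z+\theta$ gives
\begin{align*}
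\big|(\bT_n^\rho g_n)[\bk]-g(x)\big|
&=\Big|\int_R\big(g_n(x+hz)-g(x)\big)\rho(z+\theta)\,dz\Big|\\
&\le\|\rho\|_\infty\int_R|g_n(x+hz)-g(x)|\,dz .
\end{align*}
The last expression involves neither $\bk$ nor $\theta$. We apply Minkowski's integral inequality on $\Omega_n$, and recall that the step function vanishes elsewhere:
\[
\|\bT_n^\rho g_n-g\|_{L_r(\Omega)}\le\|\rho\|_\infty|R|\,\sup_{z\in R}\|g_n(\cdot+hz)-g\|_{L_r(\R^2)}+\|g\|_{L_r(\Omega\setminus\Omega_n)} .
\]
The supremum is at most $\|g_n-g\|_{L_r(\Omega)}+\sup_{z\in R}\|g(\cdot+hz)-g\|_{L_r(\R^2)}$, which tends to zero by hypothesis and (F2). The remaining term tends to zero because $|\Omega\setminus\Omega_n|\to0$.\hfill$\square$

\end{document}
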